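# Mixing Times and Energy Barriers for Random RNA Folding, At and Below the Square Root

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the time that a random RNA sequence needs to fold. A secondary structure is a non-crossing matching whose energy is a sum over its base pairs, and the Glauber dynamics adds or removes one pair per step. Simulations of Morgan and Higgs (1998) indicate that the energy barriers of a random sequence of length $n$ grow like $\sqrt n$, whereas worst-case sequences have barriers of order $n$. We prove that for an i.i.d. sequence, under any pairing rule, all barriers are $O(\sqrt n)$ and the mixing time is $\exp(O(\sqrt n))$ at every temperature. We then show that the square-root law is false whenever the pair energies contain Gaussian noise of any positive strength: the barriers and the logarithm of the mixing time are $o(\sqrt n)$. This case includes the Gaussian model of Bundschuh and Hwa. The proofs use an induction for approximate tensorization of variance whose cost is the free energy of pinching the molecule.

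## 1 Introduction

We study the folding kinetics of RNA in the base-pair energy model. Let $x_1,\dots,x_n$ be i.i.d. letters from a distribution of full support on a finite alphabet $\Sigma$. Fix a score $s:\Sigma^2\to\mathbb R\cup\{-\infty\}$ that is not identically $-\infty$, an integer hairpin length $h\ge0$, and a noise level $\kappa\ge0$. A pair $p=(i,j)$ with $i<j$ is *allowed* if $j-i>h$ and $s(x_i,x_j)>-\infty$. Its score is
$$s_p=s(x_i,x_j)+\kappa g_p,$$
where the $g_p$ are independent standard Gaussians, independent of the letters.

A *structure* is a set $S$ of disjoint allowed pairs with no crossing, that is, with no $(i,j),(k,l)\in S$ such that $i<k<j<l$. Its energy is $E(S)=-\sum_{p\in S}s_p$. The Gibbs distribution at inverse temperature $\beta$ is $\mu(S)\propto e^{-\beta E(S)}$.

Three well-studied models are of this form. The maximum matching model of Morgan and Higgs [MH98] has $\kappa=0$, four letters, score $1$ for A–U and C–G, and no other allowed pairs. The Gaussian model of Bundschuh and Hwa [BH02] has $|\Sigma|=1$ and $\kappa>0$. Krzakala, Mézard and Müller [KMM02] combine letters with noise, although their noise is uniform.

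In one step of the *Glauber dynamics* we pick one of the $\binom n2$ pairs at random and resample its presence from $\mu$, conditional on the other pairs. Adding and removing single pairs are the standard moves of folding simulations [FFHS00]. We write $T_{\rm mix}$ and $T_{\rm rel}$ for the mixing time and the relaxation time. Their zero-temperature counterpart is the *maximum barrier*
$$B_n=\max_{S,S'}\Big(\min_{\gamma:S\to S'}\ \max_{R\in\gamma}E(R)-\max\{E(S),E(S')\}\Big),$$
where $\gamma$ ranges over paths that add or remove one pair at a time.

For arbitrary four-letter sequences the barrier can have order $n$ [MC15]. For random sequences, Morgan and Higgs [MH98] estimated the barriers between ground states numerically and found growth close to $n^{1/2}$. The corresponding law $\exp(c\sqrt n)$ for folding times was proposed for proteins by Thirumalai [Thi95] and fitted to measured RNA folding rates by Hyeon and Thirumalai [HT12]. Does the square-root law hold for long random sequences? To our knowledge, no sublinear bound on the barriers had been proved for any of the three models above.

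We prove that the law always holds as an upper bound. Throughout, $C$ denotes a constant that may depend on the model and on $\beta$, and that may change from line to line.

**Theorem 1.** *For every $\kappa\ge0$ and $\beta\in(0,\infty)$, and for all $n\ge2$ and $t\ge0$,*
$$\Pr[B_n\ge t\sqrt n]\le2e^{-t/C}\qquad\text{and}\qquad\Pr[\log T_{\rm mix}\ge t\sqrt n]\le2e^{-t/C}.$$

Any amount of noise makes the matching lower bound false.

**Theorem 2.** *If $\kappa>0$, then $\mathbb E B_n=o(\sqrt n)$, and $\mathbb E\log T_{\rm mix}=o(\sqrt n)$ for every $\beta\in(0,\infty)$.*

For $\kappa=0$ we do not decide whether the order $\sqrt n$ is attained. Our results are asymptotic and concern secondary structure only, so they do not conflict with the measurements in [HT12].

Both theorems come from a comparison of the dynamics with an equilibrium quantity. For a set $U$ of positions, let $F(U)=\beta^{-1}\log\sum_Se^{-\beta E(S)}$, where $S$ ranges over the structures that use only positions of $U$. For $\beta=\infty$ let $F(U)=\max_S(-E(S))$. The *maximum pinching energy* is
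$$P_n=\max_{J,J'}\big(F(J\cup J')-F(J)-F(J')\big),$$
where $J,J'$ range over adjacent intervals of $[n]$. It is the largest cost of forbidding all pairs between two neighboring segments.

**Theorem 3.** *There is an absolute constant $C$ such that the following holds for all $n\ge2$ and every realization of the scores. At $\beta=\infty$ we have $B_n\le CP_n\log^2n$. At $\beta<\infty$ we have $\log T_{\rm rel}\le C(1+\beta P_n)\log^2n$.*

Thus the barrier exponent is at most the pinching exponent. Simulations usually measure only the mean cost of a pinch at the midpoint, and this also controls the dynamics. Write $\varphi(m)=\mathbb EF([m])$.

**Theorem 4.** *Let $\kappa\ge0$, and suppose that $\varphi(2m)-2\varphi(m)=O(m^\theta)$ for some $0\le\theta<1/2$. Then $\mathbb EB_n$ (if $\beta=\infty$) or $\mathbb E\log T_{\rm mix}$ (if $\beta<\infty$) is $O(n^{1/(3-2\theta)}\log^3n)$.*

The exponent $1/(3-2\theta)$ is less than $1/2$. Numerically, the mean pinching energy grows like a logarithm or a small power [BH02]. Theorem 4 shows that such growth and square-root barriers cannot both persist in one model as $n\to\infty$.

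Here is a short outline of the proofs; Section 3 has the details. Every structure falls into two independent parts of comparable size. Two such decompositions have a common refinement, whose probability is governed by a pinching energy. This yields a recursion for approximate tensorization of variance, and Theorem 3. For Theorem 1 we bound the pinching energies at each scale of the recursion by concentration and chaining.

For Theorem 2 we embed the sequence in a much longer one. This produces an almost additive function of the disorder that lies above the free energy, with a gap of mean $O(\sqrt n)$. The free energy is convex in the noise. If the gap fluctuated on the scale $\sqrt n$ as a function of the noise, a bounded shift of the noise would make it negative. The dependence on the letters is then removed by a local argument. So the fluctuations of the free energy are almost additive, and this makes pinching cheap.

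Section 3 states the main technical results and derives Theorems 1–4 from them. The recursion is proved in Section 4, the square-root bounds in Section 5, and the improvement under noise in Section 6.

**Related works.** Finding the best direct folding pathway is NP-hard [MTSC11]. Two-letter sequences in the simplest energy model always have pathways with barrier at most $2$ [MC15]. Gadgil and Krishnapur [GK20] study the limiting ground-state energy per base of a random word. Rapid mixing is known for a chain on plane trees that models RNA branching without a sequence [KP20]. For directed polymers, Mikheev, Drossel and Kardar [MDK95] argued that barriers and energy fluctuations have the same exponent. Theorem 3 is an inequality of this kind for RNA.

Our recursion uses overlapping subsets of the state space, as in Madras and Randall [MR02]. Inductive proofs of approximate tensorization along separators and trees appear in [Che24, CCFV24], and a balanced decomposition of triangulations is used in [EF23]. Bounding the error in the mean by the random fluctuations is an idea of Alexander [Ale94]. The function built in Section 6.2 is a version of the generating function of Aizenman and Wehr [AW90], averaged in the manner of Busemann functions [DH14]. The use of convexity in Section 6.3 is related to the one-sided Gaussian inequalities of [PV18].

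## 2 Preliminaries

### 2.1 Free energies

An *interval* is a set of consecutive integers, and the *components* of a set $U$ are its maximal intervals. Let $\Omega(U)$ be the set of structures that use only positions of $U$. Then $|\Omega(U)|\le3^{|U|}$. Put $w(S)=e^{-\beta E(S)}$, $Z(U)=\sum_{S\in\Omega(U)}w(S)$ and $\mu_U=w/Z(U)$. At $\beta=\infty$ we let $\mu_U$ be uniform on the ground states, and we read $\beta^{-1}$ as $0$.

The function $F$ is nonnegative and increasing in $U$, and it vanishes on singletons. If $J$ is an interval disjoint from $U$, no pair inside $J$ crosses a pair inside $U$. Therefore
$$F(U\cup J)\ge F(U)+F(J).\tag{1}$$
Moreover $F(U)$ is convex in $g$. A structure has at most $|U'|$ pairs inside a set $U'$, so $F(U)$ is $\kappa\sqrt{|U'|}$-Lipschitz in the variables $(g_p)_{p\subseteq U'}$. We write $\bar F(U)=F(U)-\mathbb EF(U)$.

The Gaussian maximal inequality gives $\varphi(m)\le Cm$, and $\varphi$ is superadditive by (1). Hence $\varphi_*=\lim\varphi(m)/m$ exists, and
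$$a(m):=\varphi_*m-\varphi(m)\ge0.$$

We use the norm $\|X\|_\psi=\inf\{c>0:\mathbb Ee^{|X|/c}\le2\}$. It satisfies $\mathbb E|X|\le\|X\|_\psi$ and $\Pr[|X|\ge t\|X\|_\psi]\le2e^{-t}$ for $X\not\equiv0$. By Jensen's inequality,
$$\Big\|\max_{k\le N}|X_k|\Big\|_\psi\le\log_2(2N)\,\max_{k\le N}\|X_k\|_\psi.\tag{2}$$
Gaussian concentration, the Gaussian Poincaré inequality and the Efron–Stein inequality can be found in [BLM13].

### 2.2 Approximate tensorization of variance

Let $\beta<\infty$. For $f:\Omega(U)\to\mathbb R$ define
$$\mathcal E_U(f)=\sum_{S\in\Omega(U)}\sum_{p\in S}\frac{w(S)}{1+e^{\beta s_p}}\big(f(S)-f(S\setminus\{p\})\big)^2.$$
We call the coefficient in this sum the *conductance* of the move. It is at most the weight of either endpoint. The ratio $\mathcal E_U(f)/Z(U)$ is the sum over $p$ of the mean conditional variance of $f$ given all pairs other than $p$.

For a nonempty set $X\subseteq\Omega(U)$, let $w(X)$ be its total weight, let $f_X$ be the $w$-weighted mean of $f$ on $X$, and let $V(X)=\sum_{S\in X}w(S)(f(S)-f_X)^2$. The constant of *approximate tensorization of variance* is the least $\tau(U)\ge1$ such that
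$$V(\Omega(U))\le\tau(U)\,\mathcal E_U(f)\quad\text{for all }f.$$

The Glauber dynamics has nonnegative spectrum, so its relaxation time, the inverse of its spectral gap, satisfies $T_{\rm rel}\le n^2\tau([n])$. The mixing time is the least $t\ge1$ at which the chain is within total variation distance $1/4$ of $\mu$ from every start. It satisfies $T_{\rm mix}\le\lceil T_{\rm rel}\log(4/\min_S\mu(S))\rceil$ [LP17, Theorem 12.4]. The last logarithm is at most $Cn(1+\max_p|g_p|)$, so
$$\log T_{\rm mix}\le\log\tau([n])+\Xi_n,\qquad\text{where }\|\Xi_n\|_\psi\le C\log n.\tag{3}$$

## 3 Relaxation time analysis

The recursion produces sets with several components, so we need pinching energies with several cuts. Define
$$D(m,r)=\max\Big(F(J_1\cup\dots\cup J_r)-\sum_{k=1}^rF(J_k)\Big).$$
The maximum is over disjoint, possibly empty, intervals of $[n]$ of total size at most $m$. Put
$$\Lambda_n=\sum_{k\ge0}D\big((2/3)^kn,\,k+5\big).$$
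The terms are nonnegative, and only $O(\log n)$ of them can be nonzero.

**Theorem 5.** *For $n\ge2$, $\beta<\infty$ and every realization of the scores, $\log\tau([n])\le\beta\Lambda_n+C\log^2n$, where $C$ is absolute.*

The next two results hold for all $\beta\in(0,\infty]$.

**Theorem 6.** *Let $\kappa\ge0$. For all integers $1\le m\le n$ and $r\ge1$:*

1. $a(m)\le C\sqrt m$;
2. $\|D(m,r)\|_\psi\le Cr^2\sqrt m\,\log(2n/m)$;
3. $\mathbb EP_n\le\frac{2n}m\max_{k\le m}a(k)+C\sqrt m\,\log(2n/m)$.

**Theorem 7.** *If $\kappa>0$, then $a(m)=o(\sqrt m)$.*

Theorem 7 fails without noise. Take two equally likely complementary letters with score $1$, and let $h=0$, $\kappa=0$ and $\beta=\infty$. Then $F([m])$ is the count of the rarer letter, and $a(m)$ has order $\sqrt m$.

We now derive the results of the introduction.

*Proof of Theorem 3.* We first show that
$$B_n\le\Lambda_n\quad\text{at }\beta=\infty,\tag{4}$$
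using the standard low-temperature test function [HS88]. Suppose that $B_n>0$. Let $S,S'$ attain it, and put $L=B_n+\max\{E(S),E(S')\}$. Let $f$ be the indicator of the structures reachable from $S$ through energies less than $L$. Then $f(S)=1$ and $f(S')=0$, so at any finite $\beta$,
$$V(\Omega([n]))\ge\tfrac14\min\{w(S),w(S')\}.$$
There are at most $n3^n$ moves, and each move that changes $f$ has conductance at most $e^{-\beta L}$. Hence $\tau([n])\ge e^{\beta B_n}/(4n3^n)$. Apply Theorem 5, divide by $\beta$, and let $\beta\to\infty$ with $n$ fixed. Each $F(U)$ converges to its value at $\beta=\infty$, and (4) follows.

Next, $r$ disjoint intervals leave at most $r+1$ gaps in $[n]$. By (1), the free energy of their union plus the free energies of the gaps is at most $F([n])$. We can separate $[n]$ into the intervals and the gaps by at most $2r$ successive cuts, each of cost at most $P_n$. Therefore
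$$D(m,r)\le2rP_n,\qquad\text{and so}\qquad\Lambda_n\le CP_n\log^2n.\tag{5}$$
Together with (4) and Theorem 5, this proves the theorem. ∎

*Proof of Theorem 1.* By Theorem 6(2), the $k$-th term of $\Lambda_n$ has $\psi$-norm at most
$$C(k+5)^3(2/3)^{k/2}\sqrt n.\tag{6}$$
Summing gives $\|\Lambda_n\|_\psi\le C\sqrt n$. Now use (4) for the barrier, and (3) with Theorem 5 for the mixing time. ∎

*Proof of Theorem 2.* Apply Theorem 6(3) with $m=\lceil\varepsilon n\rceil$. By Theorem 7,
$$\limsup_n\mathbb EP_n/\sqrt n\le C\sqrt\varepsilon\log(2/\varepsilon).$$
Hence $\mathbb EP_n=o(\sqrt n)$. By (5), for each fixed $k$ the $k$-th term of $\Lambda_n$ has mean $o(\sqrt n)$. The bound (6) and dominated convergence give $\mathbb E\Lambda_n=o(\sqrt n)$. We conclude as for Theorem 1. ∎

*Proof of Theorem 4.* Telescoping $\varphi(2^jm)/2^j$ gives
$$a(m)=\sum_{j\ge0}2^{-j-1}\big(\varphi(2^{j+1}m)-2\varphi(2^jm)\big)=O(m^\theta).$$
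Theorem 6(3) with $m=\lceil n^{2/(3-2\theta)}\rceil$ then gives $\mathbb EP_n=O(n^{1/(3-2\theta)}\log n)$. Combine this with (3), (4), (5) and Theorem 5. ∎

## 4 Approximate tensorization via pinching: Proof of Theorem 5

A *run* of $U$ is the intersection of $U$ with an interval. A *split* of $U$ is a partition $(U_1,U_2)$ in which $U_1$ is a run. It is *balanced* if both parts have at least $|U|/3$ elements.

Let $X(U_1,U_2)$ be the set of structures in $\Omega(U)$ with no pair between the two parts. A pair inside $U_1$ never crosses a pair inside $U_2$. So $\mu_U$ conditioned on $X(U_1,U_2)$ is the product of $\mu_{U_1}$ and $\mu_{U_2}$.

**Lemma 8.** *If $m=|U|\ge6$, then every $S\in\Omega(U)$ lies in $X(U_1,U_2)$ for some balanced split.*

*Proof.* Call a run *closed* if no pair of $S$ has exactly one endpoint in it. The set $U$ is closed. Let $U_1$ be a minimal closed run with at least $m/3$ elements, and let $i$ be its first element.

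If $i$ is paired with the last element of $U_1$, removing both leaves a closed run. So $|U_1|<m/3+2\le2m/3$. Otherwise, consider the run from $i$ to its partner, or $\{i\}$ if $i$ is unpaired. This run and its complement in $U_1$ are both closed and proper. Each has fewer than $m/3$ elements, so again $|U_1|<2m/3$. ∎

**Lemma 9 (inductive step).** *Let $U$ have $m\ge6$ elements and at most $r$ components. Let $\tau'$ be the maximum of $\tau$ over the parts of all balanced splits of $U$. Then*
$$\tau(U)\le5m^2e^{\beta D(m,r+3)}\,\tau'.$$

*Proof.* Fix $f$, and let $X$ be the set associated with a balanced split. Variance tensorizes over the two factors of $X$, and the moves inside $X$ are among those counted in $\mathcal E_U$. Hence
$$V(X)\le\tau'\mathcal E_U(f).\tag{7}$$

Let $X_0$ be the set associated with the balanced split whose first part consists of the first $\lceil m/2\rceil$ elements of $U$. Cut the components of $U$ at the boundaries of the splits defining $X$ and $X_0$. This takes at most three cuts and yields at most $r+3$ intervals $J_k$. Any union of structures on the $J_k$ lies in $X\cap X_0$, so
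$$w(X\cap X_0)\ge\prod_kZ(J_k)\ge e^{-\beta D(m,r+3)}Z(U).$$

By Jensen's inequality, $w(X\cap X_0)(f_{X\cap X_0}-f_X)^2\le V(X)$. The same holds with the roles of $X$ and $X_0$ exchanged. Using (7), we get
$$w(X)(f_X-f_{X_0})^2\le Z(U)\,\frac{2V(X)+2V(X_0)}{w(X\cap X_0)}\le4e^{\beta D(m,r+3)}\tau'\mathcal E_U(f).$$
There are at most $m^2$ balanced splits, and their sets cover $\Omega(U)$ by Lemma 8. Therefore
$$V(\Omega(U))\le\sum_{S}w(S)(f(S)-f_{X_0})^2\le\sum_X\Big(V(X)+w(X)(f_X-f_{X_0})^2\Big),$$
and the claim follows. ∎

**Lemma 10 (base case).** *If $|U|\le5$, then $\tau(U)\le2\cdot3^5e^{\beta D(|U|,5)}$.*

*Proof.* A structure $S$ has at most two pairs. Remove them one at a time. Each move has conductance at least $w(S)/\prod_{p\in S}(1+e^{\beta s_p})\ge w(S)/Z(U)$. Hence
$$w(S)(f(S)-f(\varnothing))^2\le2Z(U)\mathcal E_U(f).$$
Sum over $S$. Cutting $U$ into singletons shows that $Z(U)\le e^{\beta D(|U|,5)}$. ∎

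*Proof of Theorem 5.* Apply Lemma 9 repeatedly, starting from $[n]$, until Lemma 10 applies. A part of a split has at most one more component than the whole. So a set reached after $k$ steps has at most $(2/3)^kn$ elements and at most $k+1$ components. In either lemma, it contributes a factor of at most $Cn^2\exp(\beta D((2/3)^kn,k+5))$. There are $O(\log n)$ steps. ∎

## 5 Pinching a random sequence: Proof of Theorem 6

In this section $\kappa\ge0$ and $\beta\in(0,\infty]$.

### 5.1 Deleting positions

A position can have many possible partners, so deleting it may change $F$ by order $\log n$ even without noise. The next lemma shows that this is rare.

**Lemma 11.** *For every finite $U$ there are random variables $y_i\ge0$, $i\in U$, such that $\mathbb E[\sum_iy_i^4\mid x]\le C|U|$ and*
$$F(U)-F(U\setminus I)\le C|I|^2+C\sum_{i\in I}y_i\quad\text{for all }I\subseteq U.$$

*Proof.* For $p\in S$, let $t_p-1$ be the number of unpaired positions of $U$ whose innermost enclosing pair is $p$. Then $\sum_{p\in S}t_p\le|U|$. Let $y_i$ be the $\mu_U$-average of $(s_p)_++\log t_p$, where $p$ is the pair containing $i$. We take this quantity to be $0$ when $i$ is unpaired.

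At $\beta=\infty$, the deletion bound follows by removing from a ground state the pairs that meet $I$. Now let $\beta<\infty$, and let $S_I$ be the set of pairs of $S$ that meet $I$. Starting from $S\setminus S_I$, restore these pairs in order of increasing length. When $p$ is restored, all pairs nested inside it are present. So $p$ is determined by an endpoint in $I$, a direction, and the number $t_p$: walk from that endpoint, jump over the pairs already present, and stop at the $t_p$-th unpaired position.

Since $2\sum_{t\ge1}t^{-2}<4$, every $S'\in\Omega(U\setminus I)$ satisfies
$$\sum_{S:\,S\setminus S_I=S'}\ \prod_{p\in S_I}t_p^{-2}\le\sum_{k=0}^{|I|}(4|I|)^k\le e^{C|I|^2}.$$
It follows that the $\mu_U$-average of $\prod_{p\in S_I}e^{-\beta s_p}t_p^{-2}$ is at most $e^{C|I|^2}Z(U\setminus I)/Z(U)$. Jensen's inequality gives the deletion bound.

For the moment bound, put $m=|U|$. By Jensen's inequality and $\log^4t\le Ct$,
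$$\sum_iy_i^4\le Cm+C\max_S\sum_{p\in S}(g_p)_+^4.$$
Let $N_j$ be the largest number of pairs with $g_p\ge j$ in one structure, and let $\lambda_j=em\Pr[g_p\ge j]^{1/2}$. There are at most $\binom m{2k}4^k\le(em/k)^{2k}$ structures with $k$ pairs. Hence $\Pr[N_j\ge k\mid x]\le\min\{1,(\lambda_j/k)^2\}$, which gives $\mathbb E[N_j\mid x]\le2\lambda_j$. The maximum above is at most $\sum_{j\ge0}(j+1)^4N_j$, so its conditional mean is at most $Cm$. ∎

In particular, the differences $\Delta_i=F(U)-F(U\setminus\{i\})$ satisfy $\mathbb E[\sum_i\Delta_i^4\mid x]\le C|U|$. Consequently
$$\mathbb E\Big[\sum_i\Delta_i^2\,\Big|\,x\Big]\le C|U|\qquad\text{and}\qquad\mathbb E\Delta_i^2\le C|U|^{1/2}.\tag{8}$$

Let $F^\circ(U)$ be defined like $F(U)$, but using only pairs whose ranks in $U$ differ by more than $h$. It has the law of $F([|U|])$.

**Lemma 12.** *Let $U$ have $m$ elements and at most $r$ components. Then $F(U)\ge F^\circ(U)$, and*
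$$\mathbb E[F(U)-F^\circ(U)]\le Crm^{1/4},\qquad\|\bar F(U)\|_\psi\le C\sqrt m.$$

*Proof.* A pair that counts for $F(U)$ but not for $F^\circ(U)$ starts among the last $h$ positions of a component. Delete these at most $hr$ positions one at a time and use (8). This gives the first estimate.

Gaussian concentration gives $\|F(U)-\Phi\|_\psi\le C\sqrt m$, where $\Phi=\mathbb E[F(U)\mid x]$. The function $\Phi_i=\mathbb E[F(U\setminus\{i\})\mid x]$ does not depend on $x_i$. By (8), $\sum_i(\Phi-\Phi_i)^2\le v$ for every $x$, where $v=Cm$. For $|\lambda|\le v^{-1/2}$, the Efron–Stein inequality gives
$$\operatorname{Var}(e^{\lambda\Phi/2})\le\sum_i\mathbb E\big(e^{\lambda\Phi/2}-e^{\lambda\Phi_i/2}\big)^2\le\tfrac e4\lambda^2v\,\mathbb Ee^{\lambda\Phi}.$$
So $M(\lambda)=\mathbb Ee^{\lambda(\Phi-\mathbb E\Phi)}$ satisfies $M(\lambda)\le M(\lambda/2)^2/(1-\frac e4\lambda^2v)$. Iterating, and using $M(\lambda/2^k)^{2^k}\to1$, we obtain
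$$M(\pm v^{-1/2})\le\prod_{k\ge0}\big(1-\tfrac e44^{-k}\big)^{-2^k}<\infty.$$
Hence $\|\Phi-\mathbb E\Phi\|_\psi\le C\sqrt m$. ∎

### 5.2 Rounding to a grid

Fix a slope $\rho\in[0,\varphi_*]$, and put
$$G(U)=F(U)-\rho|U|,\qquad b(m)=\rho m-\varphi(m),\qquad\hat b(m)=\frac{b(m)_+}{\sqrt m},\qquad K(n)=\max_{m\le n}\hat b(m).$$
Then $G$ satisfies (1), and $b$ is subadditive. The constants below do not depend on $\rho$.

For an integer $1\le\ell\le n$, divide $[n]$ into consecutive *cells* of length $\ell$, of which the last may be shorter. Let $U^+$ be the union of the cells that meet $U$. Let $Y(n,\ell)$ be the maximum of $-G(J)$ over intervals $J\subseteq[n]$ with $0\le|J|\le\ell$.

If $U$ has at most $r$ components, then $U^+\setminus U$ is a disjoint union of at most $2r$ intervals of length at most $\ell$. By (1),
$$G(U)\le G(U^+)+2rY(n,\ell).\tag{9}$$
An interval of length at most $\ell$ is a disjoint union of dyadic intervals, with at most two of each length $2^j\le\ell$. By (1), (2) and Lemma 12,
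$$\|Y(n,\ell)\|_\psi\le C\sum_{2^j\le\ell}2^{j/2}\Big(K(n)+\log\frac{2n}{2^j}\Big)\le C\sqrt\ell\,\Big(K(n)+\log\frac{2n}\ell\Big).\tag{10}$$

The next lemma passes from a length at which $\hat b$ is small to a shorter such length.

**Lemma 13.** *Let $0<\varepsilon\le1/100$ and $m\ge1/\varepsilon$. Use cells of length $\ell=\lceil\varepsilon m\rceil$ in $[m]$, and put*
$$W_m=\max\big(\bar F(U_1^+)+\bar F(U_2^+)\big),$$
*where the maximum is over balanced splits of $[m]$. Then some integer $m'\in[m/3,3m/4]$ satisfies $\hat b(m')\le\frac78(\hat b(m)+\eta_m)$, where*
$$\eta_m=\frac{\mathbb EW_m}{\sqrt m}+C\sqrt\varepsilon\Big(K(m)+\log\frac1\varepsilon\Big)+Cm^{-1/4}.$$

*Proof.* By Lemma 8 and (9),
$$G([m])\le\max\big(G(U_1^+)+G(U_2^+)\big)+6Y(m,\ell)+2\beta^{-1}\log m.$$
Each $U_k^+$ has at most two components, and its size lies between $m/3$ and $2m/3+4\ell\le3m/4$. Let $m'$ minimize $b$ on $[m/3,3m/4]$. By Lemma 12, $\mathbb EG(U_k^+)\le-b(m')+Cm^{1/4}$. Taking expectations and using (10), we get $2b(m')\le b(m)+\eta_m\sqrt m$. Finally, $\frac12\sqrt{m/m'}\le\frac{\sqrt3}2\le\frac78$. ∎

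**Lemma 14.** *Let $\alpha\ge0$. Suppose that for each integer $m\in[m_0,n]$ there is an integer $m'\in[m/3,m]$ with $\hat b(m')\le\alpha$. Then $b(m)\le6\alpha\sqrt m+\varphi_*m_0$ for all $m\le n$.*

*Proof.* Subtract $m'$ from $m$, and repeat until the remainder is less than $m_0$. After $j$ steps the remainder is at most $(2/3)^jm$. Now use subadditivity, the bound $\sum_{j\ge0}(2/3)^{j/2}<6$, and $b(k)\le\varphi_*k$ for the last remainder. ∎

### 5.3 Completing the proof

*Proof of Theorem 6.* (1) Fix $n$ and take $\rho=\varphi(n)/n$, so that $\hat b(n)=0$. The number of unions of cells in Lemma 13 is bounded in terms of $\varepsilon$. Hence, by Lemma 12, for $1/\varepsilon\le m\le n$ we have
$$\eta_m\le\eta:=C_\varepsilon+C\sqrt\varepsilon K(n).$$
Apply Lemma 13 repeatedly, starting at $n$, until the length drops below $m_0=\lceil1/\varepsilon\rceil$. All the lengths produced satisfy $\hat b\le7\eta$, and consecutive lengths differ by a factor of at most $3$. Lemma 14 gives $K(n)\le42\eta+\varphi_*m_0$.

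Choose $\varepsilon$ so small that $42C\sqrt\varepsilon\le1/2$. Then $K(n)$ is bounded independently of $n$. That is, $m\varphi(n)/n-\varphi(m)\le C\sqrt m$ for all $m\le n$. Let $n\to\infty$.

From now on we take $\rho=\varphi_*$. Thus $b=a\ge0$ and $K(n)\le C$.

(2) Use cells of length $m$. For intervals as in the definition of $D(m,r)$, with union $U$, inequality (9) gives
$$F(U)-\sum_kF(J_k)=G(U)-\sum_kG(J_k)\le G(U^+)+3rY(n,m).$$
The set $U^+$ consists of at most $2r$ cells, so there are at most $(3n/m)^{2r}$ possibilities for it. For each of them, Lemma 12 gives $\mathbb EG(U^+)\le Cr(rm)^{1/4}$ and $\|\bar F(U^+)\|_\psi\le C\sqrt{rm}$. Apply (2) and (10).

(3) Again use cells of length $m$. Let $J_1,J_2$ be adjacent intervals, and let $J_0,J_3$ be the parts of $[n]$ on their two sides. By (1),
$$F(J_1\cup J_2)-F(J_1)-F(J_2)\le G([n])-\sum_{k=0}^3G(J_k).$$
The three cuts divide at most three cells, into at most six pieces in total. Also $G(Q)\le\bar F(Q)$ for each cell $Q$. Using (1) once more,
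$$P_n\le G([n])-\sum_QG(Q)+3\max_Q|\bar F(Q)|+6Y(n,m).$$
Take expectations. We have $\mathbb EG([n])\le0$ and $\mathbb EG(Q)=-a(|Q|)$, and there are at most $2n/m$ cells. The last two terms are bounded by (2), (10) and Lemma 12. ∎

## 6 The effect of Gaussian noise: Proof of Theorem 7

In this section $\kappa>0$ and $\beta\in(0,\infty]$. For an interval $J$, let $\omega_J$ consist of the letters in $J$ and the variables $g_p$ with $p\subseteq J$. Disjoint intervals have independent data. A function of $\omega_{[m]}$ can be applied, after translation, to any interval of length $m$. We write $\partial_i\Phi=\Phi-\mathbb E_{x_i}\Phi$, where $\mathbb E_{x_i}$ averages over the letter $x_i$ alone.

### 6.1 Shielding a letter

The noise can prevent a position from pairing, and this makes its letter almost irrelevant. For an integer $L\ge1$ and $T>0$, define the event
$$\mathcal S_i=\{g_{(i-l,i+l)}\ge T,\ \ g_{(i-l,i)}\le-T,\ \ g_{(i,i+l)}\le-T\ \text{ for all }1\le l\le L\}.$$
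It depends only on the noise, and its probability $q>0$ does not depend on $i$.

**Lemma 15.** *For every $\delta>0$ there are $L$ and $T$ such that, for all $N$,*
$$\sum_{L<i\le N-L}\mathbb E\big[(\partial_iF([N]))^2\mid\mathcal S_i\big]\le\delta N.$$

*Proof.* Since $F([N]\setminus\{i\})$ does not depend on $x_i$, it suffices to prove the bound with $\Delta_i=F([N])-F([N]\setminus\{i\})$ in place of $\partial_iF([N])$.

Let $I=[i-L,i+L]$. Let $F_i^{\rm out}$ be the free energy of the structures that pair $i$ with a position outside $I$. These structures contain none of the $3L$ pairs that occur in $\mathcal S_i$. Put
$$R_i=\big(F_i^{\rm out}-F([N]\setminus I)\big)_+.$$
Since $F_i^{\rm out}\le F([N])$, Lemma 11 gives $\sum_i\mathbb ER_i^4\le CL^8N$. Let $\chi_i$ indicate that one of the pairs $(i-l,i+l)$ with $l\le L$ is allowed. These pairs are disjoint, so $\Pr[\chi_i=0]\le Ce^{-cL}$ for some $c>0$. The pair $(R_i,\chi_i)$ is independent of $\mathcal S_i$.

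Let $s_{\min}$ and $s_{\max}$ be the extreme finite values of $s$. On $\mathcal S_i$ we have
$$F([N]\setminus\{i\})\ge F([N]\setminus I)+\chi_i(s_{\min}+\kappa T).$$
Sort the structures according to whether $i$ is unpaired, paired inside $I$, or paired outside $I$. On $\mathcal S_i$ this gives
$$e^{\beta\Delta_i}\le1+2Le^{\beta(s_{\max}-\kappa T)}+e^{\beta(R_i-\chi_i(s_{\min}+\kappa T))}.$$
With $u(y)=\beta^{-1}\log(1+e^{\beta y})$, it follows that
$$\Delta_i\le u\big(s_{\max}+\beta^{-1}\log(2L)-\kappa T\big)+u\big(R_i-\chi_i(s_{\min}+\kappa T)\big).$$
The last bound also holds at $\beta=\infty$, with $u(y)=y_+$. Its right side is independent of $\mathcal S_i$.

By Cauchy–Schwarz, $\sum_i\mathbb E[(1-\chi_i)u(R_i)^2]\le CL^4e^{-cL/2}N$. Fix $L$ so that this is at most $\delta N/4$. As $T\to\infty$, the first term in the bound for $\Delta_i$ tends to $0$, and so does
$$\sup_{y\ge0}\frac{u(y-s_{\min}-\kappa T)^2}{1+y^4}.$$
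Together with the bound on $\sum_i\mathbb ER_i^4$, this proves the lemma for large $T$. ∎

### 6.2 An almost additive majorant

**Lemma 16.** *There are mean-zero functions $A_n$ of $\omega_{[n]}$ with the following properties.*

1. *$\|A_n\|_2^2\le Cn$, and $\mathbb E[A_n\mid\omega_J]=A_{|J|}(\omega_J)$ for every interval $J\subseteq[n]$.*
2. *$A_n\ge F([n])-\varphi_*n$.*
3. *$A_n$ is $\kappa\sqrt n$-Lipschitz in $g$.*
4. *$\|\partial_iA_n\|_2^2\le C$ for all $i$. For $\delta,L,T$ as in Lemma 15 and $L<i\le n-L$, we have $\mathbb E[(\partial_iA_n)^2\mid\mathcal S_i]\le3\delta$.*

*Proof.* For $M\ge n$, place the data $\omega$ at a random location in a sequence of random length:
$$A_n^M(\omega)=\frac1{M^2}\sum_{N=2M+1}^{3M}\ \sum_{k=0}^{M-1}\mathbb E\big[\bar F([N])\mid\omega_{k+[n]}=\omega\big].$$
Fix $N$. For $k$ in one residue class modulo $n$, the windows $k+[n]$ are disjoint. The corresponding conditional expectations are therefore projections of $\bar F([N])$ onto orthogonal subspaces. Their squared norms sum to at most $\operatorname{Var}F([N])\le CN$, by Lemma 12. Summing over the classes and using convexity, we get $\|A_n^M\|_2^2\le Cn$.

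By a diagonal argument, there is a subsequence of $M$ along which $A_n^M$ converges weakly in $L^2$ for every $n$. Let $A_n$ be the limit.

For $J=j+[m]\subseteq[n]$, the function $\mathbb E[A_n^M\mid\omega_J]$ is the average defining $A_m^M$, with the range of $k$ shifted by $j$. For each $N$ the two sums differ in at most $2j$ terms, each of norm $O(\sqrt M)$. So the two averages differ by $O(j/\sqrt M)$ in norm. This proves property 1.

Let $J$ be a window. The variable $F([N]\setminus J)$ is independent of $\omega_J$, and its mean is at least $\varphi(N-n)$ by Lemma 12. By (1),
$$\mathbb E[\bar F([N])\mid\omega_J]\ge F(J)-\big(\varphi(N)-\varphi(N-n)\big).$$
The average of $\varphi(N)-\varphi(N-n)$ over $2M<N\le3M$ telescopes, and it tends to $\varphi_*n$. This proves property 2 almost surely.

Each $A_n^M$ satisfies property 3 by Section 2.1. It satisfies property 4 by Jensen's inequality, (8) and Lemma 15, since the average over $k$ becomes an average over positions of $[N]$ and $N\le3M$. These conditions define closed convex subsets of $L^2$, so they pass to the weak limit. We take the Lipschitz version of $A_n$, for which property 2 holds everywhere. ∎

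Let $v(n)=\|A_n\|_2^2$. By property 1 and orthogonality, any disjoint intervals $J_1,\dots,J_k\subseteq[n]$ satisfy
$$\Big\|A_n-\sum_jA_{|J_j|}(\omega_{J_j})\Big\|_2^2=v(n)-\sum_jv(|J_j|).\tag{11}$$
In particular $v$ is superadditive. Hence $v(n)/n$ converges to its supremum $v_*$, which is finite.

**Lemma 17.** *For every $\delta>0$ there is a constant $C_\delta$ with the following property. For all large $n$ there is a function $\tilde A_n$ of $\omega_{[n]}$ such that $\|A_n-\tilde A_n\|_2\le3\delta\sqrt n$ and the Hessian of $\tilde A_n$ in $g$ has operator norm at most $C_\delta$.*

*Proof.* Choose $m$ with $v(m)/m\ge v_*-\delta^2$. Choose a mean-zero function $\Psi$ of $\omega_{[m]}$ that is smooth in $g$, has bounded second derivatives, and satisfies $\|\Psi-A_m\|_2\le\delta$. Let $\tilde A_n$ be the sum of $\Psi(\omega_J)$ over $\lfloor n/m\rfloor$ disjoint intervals $J$ of length $m$. Its Hessian is block diagonal, so its norm is bounded independently of $n$. By (11) and independence,
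$$\|A_n-\tilde A_n\|_2\le(\delta^2n+v(m))^{1/2}+\delta\sqrt n.\qquad∎$$

### 6.3 The gap to the majorant is concentrated

Put $H_n=A_n-F([n])+\varphi_*n$. By Lemma 16 and Theorem 6(1),
$$H_n\ge0\qquad\text{and}\qquad\mathbb EH_n=a(n)\le C\sqrt n.$$
Also, $H_n$ is $2\kappa\sqrt n$-Lipschitz in $g$. We show that $\operatorname{Var}H_n=o(n)$, treating first the noise and then the letters.

**Lemma 18.** $\mathbb E\operatorname{Var}(H_n\mid x)=o(n)$.

*Proof.* Fix $\sigma\in(0,1)$, and write $g=\sqrt{1-\sigma^2}\,g'+\sigma g''$ with independent standard Gaussian vectors $g'$ and $g''$. Let $\mathcal F$ be generated by $x$ and $g'$, and let $z=\mathbb E[\nabla_gH_n\mid\mathcal F]$. The Gaussian Poincaré inequality, applied in $g''$ and then in $g'$, gives
$$\mathbb E\operatorname{Var}(H_n\mid x)\le4\kappa^2\sigma^2n+\mathbb E\|z\|^2.$$
Since $\|z\|\le2\kappa\sqrt n$ and $\sigma$ is arbitrary, it suffices to prove that $\mathbb E\|z\|=o(\sqrt n)$ for fixed $\sigma$.

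Let $\xi=-z/\|z\|$, or any fixed unit vector if $z=0$. Fix $t>0$. For a function $\Phi$ of $(x,g)$, define the remainder
$$\mathcal R(\Phi)=\mathbb E\big[\Phi(x,g+t\xi)-\Phi(x,g)-t\langle\nabla_g\Phi(x,g),\xi\rangle\ \big|\ \mathcal F\big].$$
Convexity gives $\mathcal R(F([n]))\ge0$. Lemma 17 gives $|\mathcal R(\tilde A_n)|\le C_\delta t^2$.

The vector $\xi$ is $\mathcal F$-measurable, so $\zeta=\langle\xi,g''\rangle$ is a standard Gaussian given $\mathcal F$. Put $\lambda=t/\sigma$. Shifting $g''$ and integrating by parts, we find
$$\mathcal R(\Phi)=\mathbb E\big[\Phi\cdot(e^{\lambda\zeta-\lambda^2/2}-1-\lambda\zeta)\mid\mathcal F\big].$$
The factor in parentheses has second moment $e^{\lambda^2}-1-\lambda^2$. By Cauchy–Schwarz,
$$\mathbb E|\mathcal R(A_n-\tilde A_n)|\le3e^{\lambda^2/2}\delta\sqrt n.$$

Now we use the nonnegativity of $H_n$:
$$0\le\mathbb E[H_n(x,g+t\xi)\mid\mathcal F]=\mathbb E[H_n\mid\mathcal F]-t\|z\|+\mathcal R(A_n)-\mathcal R(F([n])).$$
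Taking expectations gives
$$t\,\mathbb E\|z\|\le C\sqrt n+C_\delta t^2+3e^{\lambda^2/2}\delta\sqrt n.$$
Divide by $t\sqrt n$. Let $n\to\infty$, then $\delta\to0$, and then $t\to\infty$. ∎

**Lemma 19.** $\operatorname{Var}H_n=o(n)$.

*Proof.* Write $H=H_n=H'+H''$, where $H'=\mathbb E[H\mid x]$. Lemma 18 says that $\|H''\|_2^2=o(n)$, so it remains to bound $\operatorname{Var}H'$. Fix $\delta>0$ and take $L,T$ from Lemma 15. By (8) and Lemmas 15 and 16,
$$\sum_i\|\partial_iH\|_2^2\le Cn,\qquad\|\partial_iH\|_2^2\le C\sqrt n,\qquad\sum_{L<i\le n-L}\mathbb E[(\partial_iH)^2\mid\mathcal S_i]\le8\delta n.$$

For fixed $g$, let $\Phi=\sum_{I\subseteq[n]}\Phi_I$ be the orthogonal (Hoeffding) decomposition of a function $\Phi$ in the letters. Thus $\partial_i\Phi=\sum_{I\ni i}\Phi_I$. Fix an integer $d$, and let $\Pi$ be the projection onto the terms with $|I|\le d$. Since $\|\partial_iH'\|_2\le\|\partial_iH\|_2$, the terms with $|I|>d$ contribute at most $Cn/d$ to the variance of $H'$. So
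$$\operatorname{Var}H'\le\sum_i\|\partial_i\Pi H'\|_2^2+Cn/d.$$

The function $\partial_i\Pi H'$ depends only on the letters, while $\mathcal S_i$ depends only on the noise. Also, for each fixed $g$ the operator $\Pi$ is a contraction that commutes with $\partial_i$. For $L<i\le n-L$ we therefore have
$$\|\partial_i\Pi H'\|_2^2=\mathbb E[(\partial_i\Pi H')^2\mid\mathcal S_i]\le2\,\mathbb E[(\partial_iH)^2\mid\mathcal S_i]+\frac2q\|\partial_i\Pi H''\|_2^2.$$
Finally, $\sum_i\|\partial_i\Pi H''\|_2^2\le d\|H''\|_2^2$. Adding the at most $2L$ remaining positions, we obtain
$$\operatorname{Var}H'\le16\delta n+\frac{2d}q\,o(n)+CL\sqrt n+\frac{Cn}d.$$
Divide by $n$ and let $n\to\infty$. Then let $\delta\to0$ and $d\to\infty$. ∎

### 6.4 From fluctuations to the mean

*Proof of Theorem 7.* We apply Lemma 13 with $\rho=\varphi_*$ and a fixed $\varepsilon$. Let $U\subseteq[m]$ be a union of cells with at most two components. The variable $F^\circ(U)-\sum_{Q\subseteq U}F(Q)$, where $Q$ ranges over cells, has the law of $F([k])-\sum_jF(J_j)$. Here $k=|U|$, and the $J_j$ partition $[k]$ into at most $2/\varepsilon$ intervals.

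By Lemma 19, each of these centered free energies may be replaced by the corresponding function $A$, with an error of $o(\sqrt m)$ in $L^2$. By (11) and $v(k)=v_*k+o(k)$, the resulting expression also has norm $o(\sqrt m)$. Lemma 12 now gives, uniformly in $U$,
$$\mathbb E\Big|\bar F(U)-\sum_{Q\subseteq U}\bar F(Q)\Big|=o(\sqrt m).$$

For a balanced split, the sets $U_1^+$ and $U_2^+$ cover $[m]$ and share at most two cells. The sum of $\bar F(Q)$ over all cells does not depend on the split and has mean zero. The number of unions of cells is bounded in terms of $\varepsilon$. Hence
$$\mathbb EW_m\le2\,\mathbb E\max_Q|\bar F(Q)|+o(\sqrt m)\le C\sqrt{\varepsilon m}\,\log(1/\varepsilon)+o(\sqrt m).$$
Since $K(m)\le C$, there is an $m_0$ such that $\eta_m\le\eta:=C\sqrt\varepsilon\log(1/\varepsilon)$ for all $m\ge m_0$.

Fix $m\ge m_0$. Start from a length $N>m$, and apply Lemma 13 until the length first becomes at most $m$. This takes $j\ge\log_3(N/m)$ steps. It ends at some $m'\in[m/3,m]$ with
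$$\hat b(m')\le7\eta+C(7/8)^j,$$
which is at most $8\eta$ when $N$ is large. Lemma 14 gives $a(m)\le48\eta\sqrt m+\varphi_*m_0$ for all $m$. Since $\eta\to0$ as $\varepsilon\to0$, we conclude that $a(m)=o(\sqrt m)$. ∎

## 7 Open problems

Several questions remain.

1. Is $B_n=o(\sqrt n)$ in the noiseless four-letter model? By the proof of Theorem 2, it would suffice to show that $a(m)=o(\sqrt m)$.
2. For $\kappa>0$, is the barrier exponent strictly less than $1/2$? Our argument gives no rate in Theorem 7.
3. Do the barriers grow at least like a positive power of $n$, and does their exponent equal that of $P_n$?
4. Do Theorems 1 and 2 extend to energy models with stacking and loop terms?
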